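\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
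\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}

\title{On braided fusion categories with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an It\^o--Michler theorem for premodular categories with no integrality assumption on the dimensions. In particular, a modular category which remains semisimple modulo $p$ is the product of a factor of dimension prime to $p$ and a factor which becomes symmetric modulo $p$. For every odd $p$ we show that this fails under the weaker hypothesis that the dimensions of the simple objects are prime to $p$.
\end{abstract}

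\maketitle

\section{Introduction}

\subsection{}\label{model}
Fix a prime $p$ and an embedding $\Qb\subset\Qb_p$. Let $\cO$ be the ring of integers of $\Qb_p$, let $\fm$ be its maximal ideal and let $\bk=\cO/\fm$. All congruences below are modulo $\fm$. Fusion categories are taken over $\Qb$ unless another field is named.

A {\em model} of a fusion category $\cC$ is an additive $\cO$-linear rigid monoidal category $\cC_\cO$ together with a tensor equivalence $\cC_\cO\ot_\cO\Qb_p\simeq\cC\ot\Qb_p$, subject to the following condition. There are objects $X_0=\be,X_1,\ldots,X_r$ with $\Hom(X_i,X_j)=\delta_{ij}\cO$ such that each object of $\cC_\cO$ is a finite direct sum of copies of them. The {\em reduction} $\bar\cC=\cC_\cO\ot_\cO\bk$ is then a fusion category over $\bk$ with the same fusion rules as $\cC$. Following Etingof and Gelaki \cite{EG}, we call $p$ {\em good} for $\cC$ if a model exists, and {\em bad} otherwise. If $\cC$ is spherical and $p$ is good, then the dimension $d_X$ of every simple object $X$ is a unit of $\cO$.

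\begin{example}\label{first}
(i) A pointed fusion category has no bad primes, see \cite[Example 2.2]{EG}.

(ii) The prime $p$ is good for the Verlinde category of a simply laced quantum group at a root of unity of odd prime order $p$ exceeding the Coxeter number. The reduction is symmetric, see \cite[Theorem 4.2]{EG}.

(iii) Let $G$ be a finite group. The It\^o--Michler theorem says that if $p$ divides no irreducible character degree of $G$, then $G$ has a normal abelian Sylow $p$-subgroup. It follows that $p$ is good for $\Rep(G)$ exactly when it divides no character degree, see \cite[Theorem 3.4 and Corollary 3.6]{EG}.
\end{example}

Thus for $\Rep(G)$ three conditions are equivalent: the dimensions are prime to $p$; the reduction exists; the Sylow $p$-subgroup is normal and abelian.

\subsection{}
These equivalences have been carried over to several classes of categories of integer Frobenius--Perron dimension. Etingof and Gelaki proved that the first two conditions are equivalent for group-theoretical categories \cite[Theorem 3.5]{EG}. Burciu proved that a weakly integral modular category whose simple objects have dimensions prime to $p$ has a pointed direct factor carrying the whole $p$-part of its dimension \cite{B1}. He recently obtained a version for weakly integral braided categories, stated in terms of conjugacy classes \cite{B2}.

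Much less has been known when the dimensions are irrational. Snyder observed that there the first condition does not imply the second \cite[Example 4.5]{EG}. The prime $2$ is bad for the even part of $\mathfrak{sl}_2$ at level $6$, and $3$ is bad for the Haagerup category, although in both cases all dimensions are algebraic units. Neither category is modular, and in each case the obstruction is an individual structure constant. Moreover, Example \ref{first} (ii) shows that the $p$-part of a category with good reduction need not be pointed. This leaves the problem of finding what remains of the It\^o--Michler theorem without integrality, and which general obstructions to good reduction there are besides the dimensions. We treat this problem for braided categories.

\subsection{}
Let $\cC$ be a {\em premodular} category, that is, a spherical braided fusion category. We write $c$ for the braiding and put $S_{XY}=\Tr(c_{Y,X}c_{X,Y})$. The centralizer in $\cC$ of a fusion subcategory $\cD$ is denoted by $\cD'$, so $\cC$ is {\em modular} when $\cC'=\Vect$.

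\begin{theorem}\label{main}
Let $p$ be a good prime for a premodular category $\cC$. Then the simple objects $X$ satisfying
\begin{equation}\label{block}
S_{XY}\equiv d_Xd_Y\quad\mbox{for all simple }Y\in\cC
\end{equation}
span a fusion subcategory $\cP\subset\cC$. This subcategory and its centralizer $\cQ=\cP'$ have the following properties.

(i) $\cP$ and $\cQ$ generate $\cC$, and $\cP\cap\cQ=\cC'$.

(ii) $\dim(\cQ)/\dim(\cC')$ is a unit of $\cO$.

(iii) The reduction of $\cP$ is symmetric, and the Frobenius--Perron dimensions of the objects of $\cP$ lie in $\BZ[2\cos(\pi/p)]$.

(iv) There is an integer $M$ prime to $p$ such that the Frobenius--Perron dimensions of the objects of $\cQ$ lie in $\BQ(e^{2\pi i/M})$, and those of the objects of $\cC$ lie in $\BQ(e^{2\pi i/M},\cos(\pi/p))$.
\end{theorem}

In particular, a prime which is wildly ramified in the field of Frobenius--Perron dimensions of a premodular category is bad. This accounts for the first example of Snyder, which has an object of dimension $1+\sqrt2$.

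\begin{corollary}\label{modular}
Let $p$ be a good prime for a modular category $\cC$. Then $\cC\simeq\cP\bt\cQ$, where $\cP$ and $\cQ$ are modular and

(i) the twist of $\cP$ has $p$-power order, and $\dim(\cP)$ divides a power of $p$;

(ii) the order of the twist of $\cQ$ and $\dim(\cQ)$ are prime to $p$;

(iii) $\cP$ is pointed if $p\le3$ or if $\cC$ is weakly integral.
\end{corollary}

A modular category is {\em prime} if it is not a product of two nontrivial modular categories.

\begin{corollary}\label{prime}
Let $\cC$ be a prime modular category whose twist has order $N$, and let $p$ divide $N$. Then $p$ is bad, unless $N$ is a power of $p$ and the Frobenius--Perron dimensions of all objects of $\cC$ lie in $\BZ[2\cos(\pi/p)]$.
\end{corollary}

One might hope to deduce these statements from the numerical hypothesis alone, as in the weakly integral case. Our second theorem shows that this is impossible for any odd $p$.

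\begin{theorem}\label{units}
For every odd composite integer $n$ there is a prime modular category $\cM_n$, with twist of order $n$, such that the dimensions of all its simple objects are algebraic units and every prime divisor of $n$ is bad.
\end{theorem}

The conditions of Theorem \ref{main} are necessary for good reduction, but we do not prove that they are sufficient, so we do not obtain a complete description of the good primes. For the factor $\cQ$ of a modular category, sufficiency is a case of \cite[Question 5.1]{EG}, which is not addressed here. We also leave open the following.

\begin{question}
Is there a modular category for which $2$ is bad although the dimensions of all simple objects are prime to $2$?
\end{question}

\subsection{}
The proof takes place partly in characteristic $p$. We first show that any model of the underlying fusion category automatically carries the braiding. We then show that condition \eqref{block} singles out the transparent objects of $\bar\cC$. For categories of nonzero global dimension this criterion is due to M\"uger \cite{M}. His argument divides by the global dimension, which vanishes in $\bar\cC$ in all cases of interest. We use instead the theorem of Etingof and Ostrik \cite{EO} that a surjective tensor functor preserves projective objects.

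Once $\cP$ is known to be a subcategory, the idempotent of the principal block of the Grothendieck ring controls its dimension, much as in Brauer's theory for finite groups. The restriction on Frobenius--Perron dimensions in (iii) comes from Ostrik's theorem \cite{O} on symmetric fusion categories in characteristic $p$, which rests on his Frobenius functor.

\section{Preliminaries}

We write $\Irr(\cC)$ for the set of simple objects of $\cC$ up to isomorphism and $K(\cC)$ for the Grothendieck ring. A {\em character} is a ring homomorphism $K(\cC)\to\Qb$.

\subsection{Dimensions}\label{dims}
We use the following facts from \cite[Propositions 8.15, 8.22, 8.24, 8.27 and Corollary 8.54]{ENO}.

(a) If $\cD\subset\cC$ is a fusion subcategory, then $\FPdim(\cC)/\FPdim(\cD)$ is an algebraic integer. So is $\dim(\cC)/\FPdim(\cC)$.

(b) If $\cC$ is spherical and weakly integral, that is, $\FPdim(\cC)\in\BZ$, then $d_X^2=\FPdim(X)^2\in\BZ$ for all $X\in\Irr(\cC)$.

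(c) Frobenius--Perron dimensions are cyclotomic integers.

Any character $\phi$ satisfies $|\phi(X)|\le\FPdim(X)$. The element $R=\sum_X\FPdim(X)X$ satisfies $YR=\FPdim(Y)R$ for all $Y$, see \cite[Section 3.3]{EGNO}. Hence:

(d) A character $\phi$ with $\sum_{X\in\Irr(\cC)}\FPdim(X)\phi(X)\ne0$ equals $\FPdim$.

\subsection{Centralizers}\label{cent}
Let $\cC$ be premodular. Every $X\in\Irr(\cC)$ defines a character $\chi_X(Y)=S_{XY}/d_X$, and $\chi_\be$ is the dimension character $d$. For a fusion subcategory $\cD\subset\cC$ the following hold, see \cite{M}, \cite[Section 3]{DGNO} or \cite[Sections 8.20 and 8.21]{EGNO}.

(a) For $X\in\Irr(\cC)$ the sum $\sum_{Y\in\Irr(\cD)}d_YS_{XY}$ equals $d_X\dim(\cD)$ if $X\in\cD'$, and is zero otherwise.

(b) $\dim(\cD)\dim(\cD')=\dim(\cC)\dim(\cD\cap\cC')$, and $\cD''$ is generated by $\cD$ and $\cC'$.

(c) If $\cC$ is modular, then every character is of the form $\chi_X$. If in addition $\cD\cap\cD'=\Vect$, then $\cD$ and $\cD'$ are modular and $\cC\simeq\cD\bt\cD'$.

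Now let $\cC$ be modular, and let $N$ be the order of its twist $\theta$.

(d) $\dim(\cC)/d_X^2$ is an algebraic integer for all $X\in\Irr(\cC)$, see \cite[Proposition 8.14.6]{EGNO}.

(e) A prime ideal of $\BZ[e^{2\pi i/N}]$ divides $\dim(\cC)$ if and only if it divides $N$. This is the Cauchy theorem \cite[Theorem 3.9]{BNRW}, combined with \cite[Theorem 7.7]{NS}.

\subsection{Symmetric categories}
By Deligne's theorem \cite{D}, a symmetric fusion category $\cW$ over $\Qb$ is equivalent, as a fusion category, to $\Rep(H)$ for a finite group $H$. In particular $\dim(\cW)=\FPdim(\cW)=|H|$. The fusion subcategories of $\cW$ are the categories $\Rep(H/L)$ with $L$ normal in $H$.

\begin{lemma}\label{brauer}
Let $\cW$ be a symmetric fusion category with a spherical structure, and let $\cE\subset\cW$ be a fusion subcategory such that the integer $\dim(\cW)/\dim(\cE)$ is prime to $p$. Let $\phi$ be a character of $K(\cW)$ with $\phi\equiv d$ on $K(\cW)$ and $\phi=d$ on $K(\cE)$. Then $\phi=d$.
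\end{lemma}

\begin{proof}
Write $\cW=\Rep(H)$ and $\cE=\Rep(H/L)$, so that $|L|$ is prime to $p$. The characters $d$ and $\phi$ are given by the traces of some elements $u$ and $h$ of $H$. By \ref{dims} (b) the trace of $u$ on any irreducible representation equals its degree up to sign. Thus $u$ is central.

The images of $u$ and $h$ in $H/L$ are conjugate, so $h=ul$ with $l\in L$. Since $\phi\equiv d$, the $p$-regular parts of $h$ and $u$ are conjugate, see \cite[Section 11.4]{S}. These parts are $u_{p'}l$ and $u_{p'}$, and the second one is central. Hence $l=1$.
\end{proof}

In characteristic $p$ we need the Verlinde category $\Ver_p$. It is a symmetric fusion category over $\bk$ whose simple objects have Frobenius--Perron dimensions $\sin(s\pi/p)/\sin(\pi/p)$, $1\le s\le p-1$.

\begin{theorem}[{\cite[Theorem 1.5]{O}}]\label{ostrik}
For every symmetric fusion category $\cD$ over $\bk$ there is a symmetric tensor functor $\cD\to\Ver_p$.
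\end{theorem}

Tensor functors preserve Frobenius--Perron dimensions. Consequently $\FPdim(X)\in\BZ[2\cos(\pi/p)]$ for every object $X$ of such a category.

\section{Reduction of the braiding}

\subsection{Traces}
Let $\cC$ be a spherical fusion category with a model $\cC_\cO$. We regard $\cC_\cO$ as a subcategory of $\cC\ot\Qb_p$ and call its morphisms {\em integral}. They form free $\cO$-modules $\Hom_\cO(X,Y)$ of finite rank. The first assertion of the next lemma is essentially \cite[Proposition 2.4]{EG}.

\begin{lemma}\label{trace}
The dimensions of the simple objects are units of $\cO$. The spherical structure and its inverse are integral. For any objects $X,Y$ of $\cC_\cO$ the pairing
$$\Hom_\cO(X,Y)\times\Hom_\cO(Y,X)\to\cO,\qquad(f,g)\mapsto\Tr(fg),$$
is perfect.
\end{lemma}

\begin{proof}
Let $X$ be simple, and choose an isomorphism $a:X\to X^{**}$ in $\cC_\cO$. In a fusion category over $\bk$ an isomorphism from a simple object to its double dual has nonzero trace \cite[Proposition 4.8.4]{EGNO}. Therefore $\Tr(a)$ and $\Tr((a^{-1})^*)$ are units. Their product is the squared norm of $X$, which equals $d_X^2$. So $d_X$ is a unit, and the spherical structure on $X$ is the unit multiple $(d_X/\Tr(a))\,a$ of $a$. By additivity it is enough to check the last assertion for simple $X=Y$, where it says that $d_X$ is a unit.
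\end{proof}

\subsection{Integrality of the braiding}
A model is not required to be compatible with any braiding, but compatibility turns out to be automatic. The proof uses the fact that a half-braiding on a simple object defines a character of a corner of Ocneanu's tube algebra. We write out the part of this fact that we need.

\begin{proposition}\label{integral}
Let $\cC$ be premodular, and let $\cC_\cO$ be a model of the underlying fusion category. Then the braiding and its inverse are integral. Thus $\bar\cC$ is a spherical braided fusion category over $\bk$, whose dimensions, twists and $S$-matrix are the reductions of those of $\cC$.
\end{proposition}

\begin{proof}
Fix a simple object $X$. For $Y\in\cC_\cO$ and $f\in\Hom_\cO(Y\ot X,X\ot Y)$ put
$$\varphi_Y(f)=d_X^{-1}\Tr(c_{X,Y}f)\in\Qb_p .$$
Let $\Lambda\subset\Qb_p$ be the $\cO$-module spanned by all these numbers.

Decompose $Y$ in $\cC_\cO$ into simple objects $Y_j$, with inclusions $\iota_j$ and projections $\pi_j$. Naturality of $c$ gives
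$$\varphi_Y(f)=\sum_j\varphi_{Y_j}\big((\id_X\ot\pi_j)f(\iota_j\ot\id_X)\big).$$
So it suffices to use simple $Y$, and $\Lambda$ is finitely generated.

Next take $g\in\Hom_\cO(Z\ot X,X\ot Z)$ and form the integral morphism
$$h=(f\ot\id_Z)(\id_Y\ot g):Y\ot Z\ot X\to X\ot Y\ot Z .$$
By the hexagon axiom and the cyclic property of the trace,
$$\Tr(c_{X,Y\ot Z}h)=\Tr_{Y\ot X\ot Z}\big((c_{X,Y}f\ot\id_Z)(\id_Y\ot g\,c_{X,Z})\big).$$
Since $X$ is simple, the left partial trace of $c_{X,Y}f\in\End(Y\ot X)$ is $\varphi_Y(f)\id_X$. Likewise the right partial trace of $g\,c_{X,Z}\in\End(X\ot Z)$ is $\varphi_Z(g)\id_X$. Hence $\varphi_{Y\ot Z}(h)=\varphi_Y(f)\varphi_Z(g)$. Also $\varphi_\be(\id_X)=1$.

Thus $\Lambda$ is a subring of $\Qb_p$ which is finitely generated as an $\cO$-module. As $\cO$ is integrally closed, $\Lambda=\cO$. So $\Tr(c_{X,Y}f)\in\cO$ for every integral $f$, and $c_{X,Y}$ is integral by Lemma \ref{trace}. The same argument applies to the reverse braiding $c_{Y,X}^{-1}$. The case of arbitrary $X$ follows by additivity.
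\end{proof}

\subsection{Transparent objects}
An object $X$ of a braided category is {\em transparent} if $c_{Y,X}c_{X,Y}=\id$ for all $Y$. In the next proposition the global dimension of $\cD$ is allowed to vanish.

\begin{proposition}\label{transparent}
Let $\cD$ be a spherical braided fusion category over an algebraically closed field. A simple object $X$ is transparent if and only if $S_{XY}=d_Xd_Y$ for all $Y\in\Irr(\cD)$.
\end{proposition}

\begin{proof}
Necessity is clear. For the converse we work in the Drinfeld center $\cZ(\cD)$. It is a finite tensor category, in general not semisimple. For $U\in\cD$ let $U_+$ and $U_-$ denote $U$ with the half-braidings $c_{U,-}$ and $c_{-,U}^{-1}$. Put $T=X_+\ot(X^*)_-$.

We claim that $T$ is semisimple. Consider the tensor functor
$$\cD\bt\cD\to\cZ(\cD),\qquad U\bt V\mapsto U_+\ot V_- .$$
The subquotients of the objects in its image form a finite tensor category, onto which the functor is surjective. A surjective tensor functor between finite tensor categories takes projective objects to projective objects, see \cite[Theorem 2.5]{EO} or \cite[Theorem 6.1.16]{EGNO}. Hence the unit object of this category is projective, and the category is semisimple \cite[Corollary 4.2.13]{EGNO}. This proves the claim.

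Next we show that $\be$ is a subquotient of $T$. Let $F:\cZ(\cD)\to\cD$ be the forgetful functor. The functor $\Phi=\Hom_\cD(\be,F(-))$ is exact. It is represented by an object $I$ with
$$F(I)=\bigoplus_{Y\in\Irr(\cD)}Y^*\ot Y,$$
see \cite{BV}. Explicitly, let $Z\in\cZ(\cD)$ have half-braiding $\gamma_Y:Z\ot Y\to Y\ot Z$. Then $v\in\Phi(Z)$ corresponds to the morphism $\hat v:I\to Z$ with components
$$Y^*\ot Y\xrightarrow{\id\ot v\ot\id}Y^*\ot Z\ot Y\xrightarrow{\id\ot\gamma_Y}Y^*\ot Y\ot Z\xrightarrow{\ev_Y\ot\id}Z .$$
The coevaluations $u_Y:\be\to Y^*\ot Y$ given by the spherical structure form a basis of $\Phi(I)$.

Taking $Z=\be$ and $v=\id$ we get an epimorphism $\varepsilon:I\to\be$ with $\varepsilon u_Y=d_Y$. Now take $Z=T$, and let $v:\be\to X\ot X^*$ be the coevaluation. The half-braiding of $T$ is
$$\gamma_Y=(c_{X,Y}c_{Y,X}\ot\id_{X^*})\,c_{Y,X\ot X^*}^{-1}.$$
By naturality, $\gamma_Y(v\ot\id_Y)=(c_{X,Y}c_{Y,X}\ot\id_{X^*})(\id_Y\ot v)$. Taking the left partial trace over $Y$ and using the hypothesis, we obtain
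$$\hat vu_Y=\frac{S_{XY}}{d_X}\,v=d_Yv .$$
Let $J=\ker\varepsilon$. The space $\Phi(J)$ consists of the sums $\sum a_Yu_Y$ with $\sum a_Yd_Y=0$, so $\hat v$ annihilates it. By exactness $\Phi(\hat v(J))=0$, whereas $\Phi(\hat v(I))$ contains $v\ne0$. Thus $\hat v(I)/\hat v(J)$ is a nonzero quotient of $I/J=\be$, and $\be$ is a subquotient of $T$.

Since $T$ is semisimple, $\Hom_{\cZ(\cD)}(X_-,X_+)=\Hom_{\cZ(\cD)}(\be,T)\ne0$. A nonzero element of this space is a scalar multiple of $\id_X$. Hence the two half-braidings on $X$ coincide, which means that $X$ is transparent.
\end{proof}

\section{Proof of Theorem \ref{main}}

In Sections \ref{blocksec}--\ref{modsec} we fix a premodular category $\cC$ with a model $\cC_\cO$, and we put $\cE=\cC'$.

\subsection{The principal block}\label{blocksec}
By Propositions \ref{integral} and \ref{transparent}, a simple object satisfies \eqref{block} exactly when it is transparent in $\bar\cC$. The transparent objects form a symmetric fusion subcategory $\bar\cP\subset\bar\cC$. Since $\cC$ and $\bar\cC$ have the same fusion rules, $\cP$ is a fusion subcategory of $\cC$, and $K(\cP)=K(\bar\cP)$. Part (iii) now follows from Theorem \ref{ostrik}.

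Clearly $\cE\subset\cP$ and $\cE\subset\cQ$. So \ref{cent} (b) gives
\begin{equation}\label{product}
\cQ'=\cP,\qquad\dim(\cP)\dim(\cQ)=\dim(\cC)\dim(\cE).
\end{equation}

\begin{lemma}\label{index}
We have $\dim(\cE)/\dim(\cQ)\in\cO$.
\end{lemma}

\begin{proof}
The ring $K(\cC)\ot\cO$ is a finite commutative algebra over the henselian local ring $\cO$, so it is a product of local rings. Let $e=\sum_Ye_YY$, $e_Y\in\cO$, be the idempotent of the factor through which $d$ factors. Then $\chi_X(e)=1$ if $\chi_X\equiv d$, and $\chi_X(e)=0$ otherwise. As $d_X$ is a unit, the congruence $\chi_X\equiv d$ is the same as \eqref{block}. Using \ref{cent} (a) with $\cD=\cC$ we find
$$\dim(\cP)=\sum_{X\in\Irr(\cC)}d_X^2\chi_X(e)=\sum_{Y\in\Irr(\cC)}e_Y\sum_{X\in\Irr(\cC)}d_XS_{XY}=\dim(\cC)\sum_{Y\in\Irr(\cE)}e_Yd_Y .$$
Thus $\dim(\cP)/\dim(\cC)\in\cO$. By \eqref{product} this ratio equals $\dim(\cE)/\dim(\cQ)$.
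\end{proof}

The category $\cW=\cP\cap\cQ$ centralizes itself, so it is symmetric and $\dim(\cW)=\FPdim(\cW)$. By \ref{dims} (a), both factors on the right side of
$$\frac{\dim(\cQ)}{\dim(\cE)}=\frac{\dim(\cQ)}{\dim(\cW)}\cdot\frac{\dim(\cW)}{\dim(\cE)}$$
are algebraic integers. By Lemma \ref{index} both are units of $\cO$. This proves (ii), and shows that $\dim(\cW)/\dim(\cE)$ is prime to $p$.

Let $X\in\Irr(\cC)$. For $Y\in\Irr(\cW)$ we have $\chi_X(Y)\equiv d_Y$, because $Y\in\cP$ and $d_X$ is a unit. For $Y\in\Irr(\cE)$ we have $\chi_X(Y)=d_Y$. By Lemma \ref{brauer}, $\chi_X=d$ on $K(\cW)$, and then $X\in\cW'$ by \ref{cent} (a). Since $X$ was arbitrary, $\cW=\cE$.

Let $\cD$ be the subcategory generated by $\cP$ and $\cQ$. Then $\cD'=\cP'\cap\cQ'=\cQ\cap\cP=\cE$. As $\cD\supset\cE$, we get $\cD=\cD''=\cE'=\cC$. This proves (i).

\subsection{Completion of the proof}
It remains to prove (iv). Let $\Rep(G)\subset\cE$ be the maximal Tannakian subcategory, so that $t=\dim(\cE)/|G|$ is $1$ or $2$. Let $\cQ_G$ be the de-equivariantization of $\cQ$, see \cite[Section 4]{DGNO}. It is a braided fusion category which receives a tensor functor from $\cQ$, and $\FPdim(\cQ_G)=\FPdim(\cQ)/|G|$.

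The transparent objects of $\cQ$ form the category $\cQ\cap\cQ'=\cE$. Hence those of $\cQ_G$ form $\Vect$ if $t=1$ and $\sVec$ if $t=2$. In the second case, tensoring with the odd invertible object fixes no simple object of $\cQ_G$, see \cite[Proposition 2.6]{ENO2}. Let $\Sigma$ be $\Irr(\cQ_G)$ if $t=1$, and a set of representatives for the orbits of this involution if $t=2$. In both cases
$$\Delta:=\sum_{X\in\Sigma}\FPdim(X)^2=\frac{\FPdim(\cQ)}{\dim(\cE)} .$$
By \ref{dims} (a) the algebraic integer $\Delta$ divides $\dim(\cQ)/\dim(\cE)$. So $\Delta$ is a unit of $\cO$ by (ii).

Let $\sigma\in\mathrm{Gal}(\Qb/\BQ)$ belong to the inertia group at $\fm$, so that $\sigma(x)\equiv x$ for all algebraic integers $x$. Then
$$\frac1t\sum_{X\in\Irr(\cQ_G)}\FPdim(X)\,\sigma(\FPdim(X))=\sum_{X\in\Sigma}\FPdim(X)\,\sigma(\FPdim(X))\equiv\Delta\not\equiv0 .$$
By \ref{dims} (d), $\sigma$ fixes the Frobenius--Perron dimensions of all objects of $\cQ_G$, and therefore those of all objects of $\cQ$. By \ref{dims} (c) the latter generate an abelian extension of $\BQ$. We have just seen that it is unramified at $p$, so its conductor $M$ is prime to $p$.

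Finally, let $\tau\in\mathrm{Gal}(\Qb/\BQ)$ fix $e^{2\pi i/M}$ and $\cos(\pi/p)$. The character $\phi=\tau\circ\FPdim$ agrees with $\FPdim$ on $K(\cP)$ and on $K(\cQ)$. Hence the two characters agree on
$$x=\sum_{U\in\Irr(\cP),\ V\in\Irr(\cQ)}UV .$$
Since $\cP$ and $\cQ$ generate $\cC$ and $K(\cC)$ is commutative, every simple object has a positive coefficient in $x$. Together with the inequalities $|\phi(X)|\le\FPdim(X)$, this forces $\phi=\FPdim$. Thus the Frobenius--Perron dimensions of all objects of $\cC$ lie in $\BQ(e^{2\pi i/M},\cos(\pi/p))$. Theorem \ref{main} is proved. \qed

\subsection{Modular categories}\label{modsec}

\begin{proof}[Proof of Corollary \ref{modular}]
Here $\cP\cap\cQ=\Vect$. By \ref{cent} (c), both $\cP$ and $\cQ$ are modular and $\cC\simeq\cP\bt\cQ$.

(i) Since $\bar\cP$ is symmetric, its twist $\bar\theta$ is a tensor automorphism of the identity functor. Therefore $\bar\theta_X=\bar\theta_{X^*}=\bar\theta_X^{-1}$ for simple $X$, that is, $\bar\theta_X=\pm1$. If $p=2$, this says that $\bar\theta=\id$. If $p$ is odd, let $\epsilon(X)\in\{\pm1\}\subset\BZ$ be the lift of $\bar\theta_X$. Then $X\mapsto\epsilon(X)d_X$ is a character of $K(\cP)$, so it equals $\chi_Z$ for some $Z\in\Irr(\cP)$. But $\chi_Z\equiv d$ and the $d_X$ are units, so again $\bar\theta=\id$. A root of unity congruent to $1$ has $p$-power order. The assertion on $\dim(\cP)$ follows from \ref{cent} (e).

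(ii) By Theorem \ref{main} (ii), $\dim(\cQ)$ is a unit of $\cO$. By \ref{cent} (e) the order of the twist of $\cQ$ is prime to $p$. A second application of \ref{cent} (e) shows that no prime above $p$ divides $\dim(\cQ)$.

(iii) In both cases $\cP$ is weakly integral: for $p\le3$ by Theorem \ref{main} (iii), and for weakly integral $\cC$ by \ref{dims} (b). Let $X\in\Irr(\cP)$. By \ref{dims} (b), \ref{cent} (d) and (i), the integer $\FPdim(X)^2=d_X^2$ divides a power of $p$. It is also a unit of $\cO$, so it equals $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
Suppose that $p$ is good. Since $p$ divides $N$, the factor $\cP$ is nontrivial, so $\cC=\cP$. Now apply Corollary \ref{modular} (i) and Theorem \ref{main} (iii).
\end{proof}

\subsection{Examples and complements}

\subsubsection{}
We now prove Theorem \ref{units}. Let $n$ be odd and composite, so $n\ge9$. Put $q=e^{\pi i/2n}$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. The modular category of $\mathfrak{sl}_2$ at level $2n-2$ has simple objects $V_0,\ldots,V_{2n-2}$. The object $V_a$ has dimension $[a+1]$, and $V_{2j}$ has twist $e^{\pi ij(j+1)/n}$.

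The level is divisible by $4$, so $A=V_0\oplus V_{2n-2}$ is a commutative algebra, and its local modules form a modular category $\cM_n$. This is the even part of the quantum subgroup of type $D_{n+1}$, see \cite{KO}. Its simple objects are
$$X_j=A\ot V_{2j},\qquad0\le j\le(n-3)/2,$$
of dimension $[2j+1]$, and the two summands $X_\pm$ of $A\ot V_{n-1}$, of dimension $[n]/2$. These dimensions are positive, so they are also the Frobenius--Perron dimensions. The twists are inherited from the objects $V_{2j}$. All of them are $n$-th roots of unity, and the twist of $X_1$ is $e^{2\pi i/n}$. So the twist of $\cM_n$ has order $n$.

We have $q^2=-\zeta$, where $\zeta$ is a primitive $n$-th root of unity. For odd $a$ this gives
$$[a]=q^{1-a}\,\frac{1+\zeta^a}{1+\zeta}.$$
If $\zeta^a\ne1$, then $1+\zeta^a=(1-\zeta^{2a})/(1-\zeta^a)$ is an algebraic unit, because $\zeta^a$ and $\zeta^{2a}$ have the same order. For $a=n$ we have $1+\zeta^a=2$. Hence the dimensions of all simple objects of $\cM_n$ are algebraic units.

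Next we check that $\cM_n$ is prime. Every simple object other than $\be$ has dimension greater than $1$, so $\be$ is the only invertible object. The object $X_1$ generates $\cM_n$, and $X_1\ot X_1^*=X_0\oplus X_1\oplus X_2$ has length $3$. Suppose that $\cM_n=\cD_1\bt\cD_2$ and $X_1=U\bt V$. The product of the lengths of $U\ot U^*$ and $V\ot V^*$ is $3$. So one of $U,V$ is invertible, hence trivial. Thus $X_1$ lies in one factor, and the other factor is trivial.

Suppose that a prime $p$ dividing $n$ is good. By Corollary \ref{prime} we have $n=p^k$, necessarily with $k\ge2$, and
$$\FPdim(X_1)=1-\zeta-\zeta^{-1}\in\BQ(\cos(\pi/p)).$$
But this number has degree $p^{k-1}(p-1)/2$ over $\BQ$, while the field has degree $(p-1)/2$. This contradiction proves Theorem \ref{units}. \qed

\subsubsection{}
The two obstructions in Corollary \ref{prime} occur separately in this family. The category $\cM_9$ has rank $6$ and a twist of $3$-power order, but its dimensions are wildly ramified at $3$. For a prime $p\ge5$ the dimensions of $\cM_{3p}$ are tamely ramified at both $3$ and $p$, but the category has no decomposition as in Corollary \ref{modular} at either prime. The second example also shows that weak integrality cannot be removed from the splitting theorem of \cite{B1}, even if the $p$-factor is not required to be pointed.

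\end{document}
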